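\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{\bf Distortion mismatch in quantization: two-sided estimates and a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate from both sides the $L^s$-error of an $L^r$-optimal quantizer of a probability distribution $P$, for every $s\ge r$. The estimate holds on each Voronoi cell, in any separable Banach space, and requires no regularity of $P$. On $\R^d$ it gives, for every $s>r$ and every non-singular $P$, a necessary and sufficient condition for the rate $n^{-1/d}$ to be preserved in $L^s$. We derive the optimal tail condition for $s<d+r$, and the exact rates for normal distributions when $s\ge d+r$. Under uniform integrability, we show that the sharp rate conjectured by Graf, Luschgy and Pag\`es is correct, for every norm, up to an explicit factor which is $1+O(1/d)$ for fixed $r$ and $s$. Finally, $L^r$-optimal quantizers of an infinite dimensional Gaussian measure are shown to be rate optimal in every $L^s$.
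\end{abstract}

\noindent{\em Key words: Optimal quantization, distortion mismatch, Zador Theorem, random quantizers, Gaussian measures.}

\section{Introduction}

Let $r\in(0,\infty)$ and let $P$ be a Borel probability measure on a separable Banach space $(E,\|\cdot\|)$. We assume throughout that $P$ has an infinite support and a finite moment of order $r$. For a finite nonempty set $\alpha\subset E$ and $s>0$, set
\[
d(x,\alpha)=\min_{a\in\alpha}\|x-a\|,\qquad D_s(\alpha)=\int d(x,\alpha)^s\,dP(x),\qquad
e_{n,s}=\inf_{\card\alpha\le n}D_s(\alpha)^{1/s}.
\]
One has $e_{n,r}\to0$. A set $\alpha_n$ which attains $e_{n,r}$ is an {\em $L^r$-optimal $n$-quantizer}, and it has exactly $n$ points. Such sets exist in $\R^d$ and in Hilbert spaces (see \cite{GL,GLP07}). In other spaces our statements apply whenever they exist. The {\em distortion mismatch problem} is to evaluate $D_s(\alpha_n)$ when $s>r$.

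We recall three results for $E=\R^d$. Let $P^a=f.\lambda_d$ be the absolutely continuous part of $P$. Assume that $P^a\ne0$ and that $P$ has a finite moment of some order larger than $r$. Then $Z=\int f^{d/(d+r)}d\lambda_d$ is finite, and we set $f_r=Z^{-1}f^{d/(d+r)}$ and $P_r=f_r.\lambda_d$. The Zador Theorem \cite{Zador,GL} states that
\begin{equation}\label{zador}
\lim_n n^{r/d}e_{n,r}^r=Q_r(P):=J_{r,d}\,Z^{1+r/d},
\end{equation}
where $J_{r,d}\in(0,\infty)$ is the value of this limit for the uniform distribution on $[0,1]^d$. Now let $(\alpha_n)$ be {\em asymptotically $L^r$-optimal}, that is, $\card\alpha_n\le n$ and $D_r(\alpha_n)\sim e_{n,r}^r$. The empirical measure theorem \cite{GL,DGLP} reads
\begin{equation}\label{emp}
\frac1n\sum_{a\in\alpha_n}\delta_a\longrightarrow P_r\quad\text{weakly}.
\end{equation}
Finally, Theorem 1 of Graf, Luschgy and Pag\`es \cite{GLP} asserts that for every $s>0$
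\begin{equation}\label{low}
\liminf_n n^{s/d}D_s(\alpha_n)\ge Q_{r,s}(P):=J_{s,d}\int f_r^{-s/d}\,dP^a .
\end{equation}

The sequence $(\alpha_n)$ is {\em $L^s$-rate optimal} if $\sup_n n^{s/d}D_s(\alpha_n)<\infty$. The main upper estimate of \cite{GLP} (Theorem 2 there) says that $L^r$-optimal quantizers have this property as soon as
\begin{equation}\label{old}
\int\Big(\sup_{n\ge1}\frac{\lambda_d(B(x,b\,d(x,\alpha_n)))}{P(B(x,b\,d(x,\alpha_n)))}\Big)^{\frac s{d+r}}dP(x)<\infty\quad\text{for some }b\in(0,1/2).
\end{equation}
Pag\`es and Sagna \cite[Theorem 4.3]{PS} later showed that, for $s<d+r$, a finite moment of some order larger than $ds/(d+r-s)$ is enough. Non-asymptotic bounds in the same range of $s$, which also cover greedy and dilated quantizers, are due to El Nmeir, Luschgy and Pag\`es \cite{ELP} and El Nmeir \cite{EN}. All these are sufficient conditions. For $s\ge d+r$ and normal distributions, \cite{GLP} gives the bound $O(n^{-1-r/d+\varepsilon})$. It is also conjectured in \cite{GLP} that $n^{s/d}D_s(\alpha_n)\to Q_{r,s}(P)$ for $L^r$-optimal quantizers.

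Our approach rests on the radius
\begin{equation}\label{rho}
\rho_t(x)=\min\{\rho>0:\ \rho^rP(B(x,\rho))\ge t\},\qquad t>0,\ x\in E,
\end{equation}
which does not involve the quantizers. We prove that if $P^a\neq0$, then for every $s>r$ and with no further assumption,
\[
\text{$L^r$-optimal quantizers are $L^s$-rate optimal}\iff \sup_{0<t\le1}t^{-\frac s{d+r}}\int\rho_t^s\,dP<\infty .
\]
We also prove that under uniform integrability, in particular under (\ref{old}),
\[
\limsup_n n^{s/d}D_s(\alpha_n)\le 2^{(s-d-r)_+}\,\Gamma(2+s/d)\,Q_{r,s}(P).
\]
This gives the conjectured sharp rate up to a factor close to $1$ in high dimension. We do not identify the exact limit. Without an integrability assumption the conjecture fails, for every norm and in every dimension, even for the uniform distribution on a compact set.

Some of the tools have a history. The effect of inserting or deleting a point is the subject of the micro-macro inequalities of \cite{GLP,GLP12}. The radius (\ref{rho}) is a variant of the one introduced by Mettu and Plaxton \cite{MP} for facility location, and Lemma \ref{size} below adapts the observation of B\u{a}doiu, Czumaj, Indyk and Sohler \cite{BCIS} that the sum of such radii is comparable to the optimal cost. In the matched case $s=r$, quantities of the type $\rho^rP(B(x,\rho))$ are used to compute quantization dimensions in \cite{KNZ,ball}.

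Section \ref{two} contains the basic two-sided estimate. In Section \ref{three} we derive the criterion above and the optimal tail condition. Section \ref{four} gives exact rates when rate optimality fails. Section \ref{five} deals with the constant, and Section \ref{six} with Gaussian measures in infinite dimension.

\medskip
\noindent{\sc Notations:} $\bullet$ $B(x,\rho)$ and $B^\circ(x,\rho)$ are the closed and open balls. On $\R^d$, $\lambda_d$ is the Lebesgue measure and $\kappa=\lambda_d(B(0,1))$.

\noindent$\bullet$ A Voronoi partition $(V_a)_{a\in\alpha}$ is a Borel partition of $E$ such that $d(x,\alpha)=\|x-a\|$ on $V_a$.

\noindent$\bullet$ $u\asymp v$ means $u=O(v)$ and $v=O(u)$, and $[u]$ is the integer part of $u$. The letter $C$ denotes a finite constant which may change from line to line.

\section{The two-sided estimate}\label{two}

The function $\rho\mapsto\rho^rP(B(x,\rho))$ is nondecreasing and right continuous, so the minimum in (\ref{rho}) exists. The following properties are immediate from the definition:
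\begin{gather}
\rho^rP(B^\circ(x,\rho))\le t\le\rho^rP(B(x,\rho))\quad\text{for }\rho=\rho_t(x),\label{R1}\\
|\rho_t(x)-\rho_t(y)|\le\|x-y\|,\qquad \rho_t\le\rho_{Lt}\le L^{1/r}\rho_t\quad\text{for }L\ge1.\label{R2}
\end{gather}
Moreover $\rho_t(x)=u$ if $u^rP(B(x,u))=t$. Set $B_t(x)=B(x,\rho_t(x))$ and
\[
\sigma_{t,s}(x)=\frac1{P(B_t(x))}\int_{B_t(x)}\|x-y\|^s\,dP(y),\qquad
S_s(t)=\int\sigma_{t,s}\,dP,\qquad R_s(t)=\int\rho_t^s\,dP .
\]
Thus $S_s(t)=\mathbb E\|X-Y\|^s$, where $X$ has distribution $P$ and $Y$ is then drawn from $P$ conditioned on $B_t(X)$.

The parameter $t$ plays the role of a Lagrange multiplier. Let $\alpha$ be an $L^r$-optimal $n$-quantizer, $n\ge2$. We call $t$ a {\em price} of $\alpha$ if
\begin{equation}\label{price}
D_r(\alpha)-D_r(\alpha\cup\{y\})\le t\le D_r(\alpha\setminus\{a\})-D_r(\alpha)\qquad\text{for all }y\in E,\ a\in\alpha .
\end{equation}
Prices always exist. Indeed, let $\beta=\alpha\setminus\{a\}$. Since $d(\cdot,\alpha)\le d(\cdot,\beta)$ and $\alpha$ is optimal,
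\[
D_r(\alpha)-D_r(\alpha\cup\{y\})=\int\big(d(x,\alpha)^r-\|x-y\|^r\big)_+dP(x)\le D_r(\beta)-D_r(\beta\cup\{y\})\le D_r(\beta)-D_r(\alpha).
\]
The smallest price is the supremum over $y$ of the left-hand side. It lies in $(0,e_{n,r}^r-e_{n+1,r}^r]$.

\begin{Thm}\label{main}
There is a constant $C_r\geq 1$, depending only on $r$, with the following property. Let $t$ be a price of an $L^r$-optimal $n$-quantizer $\alpha$, and let $(V_a)$ be a Voronoi partition. Let $s\ge r$, $0<\tau\le t/C_r$ and $T\ge C_rt$. Then for every $a\in\alpha$,
\[
C_r^{-s}\int_{V_a}\sigma_{\tau,s}\,dP\le\int_{V_a}\|x-a\|^s\,dP(x)\le C_r^s\int_{V_a}\sigma_{T,s}\,dP .
\]
In particular $C_r^{-s}S_s(\tau)\le D_s(\alpha)\le C_r^sS_s(T)$. Furthermore $d(\cdot,\alpha)\le C_r\rho_t$ on $E$.
\end{Thm}

\begin{proof}
Write $\delta(x)=d(x,\alpha)$, $V=V_a$ and $I=\int_V\delta^s\,dP$. As $s\ge r$, a factor depending only on $r$ can always be absorbed in $C_r^s$.

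\smallskip
\noindent{\sc Step 1} ({\em The lower estimate}). Let $\tau\le t/(2\cdot7^r)$, $\rho=\rho_\tau(a)$ and $U=B^\circ(a,\rho)$. By (\ref{R1}) and (\ref{R2}),
\begin{equation}\label{UV}
\rho^rP(U)\le\tau,\qquad \rho_\tau\le2\rho\ \text{ on }U,\qquad\rho_\tau\le2\delta\ \text{ on }V\setminus U .
\end{equation}
Since $\sigma_{\tau,s}\le\rho_\tau^s$, the integral of $\sigma_{\tau,s}$ over $V\setminus U$ is at most $2^sI$. For the integral over $U$ there are two cases.

Suppose first that some $a'\in\alpha\setminus\{a\}$ satisfies $\|a-a'\|\le6\rho$. Then (\ref{price}) gives
\[
t\le\int_V\|x-a'\|^r\,dP(x)\le7^r\Big(\rho^rP(U)+\int_{V\setminus U}\delta^r\,dP\Big),
\]
and therefore
\begin{equation}\label{crowd}
\int_{V\setminus U}\delta^r\,dP\ge\tau\ge\rho^rP(U).
\end{equation}
As $\delta\ge\rho$ on $V\setminus U$, we get $I\ge\rho^sP(U)$. Hence $\int_U\sigma_{\tau,s}\,dP\le2^sI$.

If there is no such $a'$, then $B(a,3\rho)\subset V$. For $x\in U$ we then have $B_\tau(x)\subset V$ and $P(B_\tau(x))\ge\tau(2\rho)^{-r}$. For $x,y\in V$ we have $\|x-y\|^s\le2^s(\delta(x)^s+\delta(y)^s)$. Thus
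\[
\sigma_{\tau,s}(x)\le2^s\big(\delta(x)^s+(2\rho)^r\tau^{-1}I\big),\qquad x\in U,
\]
and (\ref{UV}) yields $\int_U\sigma_{\tau,s}\,dP\le2^s(1+2^r)I$. This proves the lower estimate.

\smallskip
\noindent{\sc Step 2} ({\em The pointwise bound}). Set $c_0=(2^r-1)3^{-r}\in(0,1)$ and $N(x)=B(x,\delta(x)/3)$. On $N(x)$ we have $\delta\ge2\delta(x)/3$. Taking $y=x$ in (\ref{price}) gives, as in \cite{GLP},
\begin{equation}\label{micro}
c_0\,\delta(x)^rP(N(x))\le t .
\end{equation}
If $\delta(x)\ge3\rho_t(x)$, then $P(N(x))\ge t\rho_t(x)^{-r}$, so that $c_0\delta(x)^r\le\rho_t(x)^r$. Hence $\delta\le\max(3,c_0^{-1/r})\rho_t$.

\smallskip
\noindent{\sc Step 3} ({\em Exceptional points}). Let $T\ge2\cdot5^rt/c_0$ and $c_1=c_03^{-r}/2$. Set
\[
G=\{x\in V:\ \delta(x)>0,\ P(B_T(x)\setminus N(x))\le c_1P(N(x))\}.
\]
If $x\in V\setminus G$ and $\delta(x)>0$, a proportion at least $c_1/(1+c_1)$ of the mass of $B_T(x)$ lies outside $N(x)$. Consequently
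\begin{equation}\label{good}
\delta^s\le3^s(1+1/c_1)\,\sigma_{T,s}\quad\text{on }V\setminus G.
\end{equation}
So we may assume $G\ne\emptyset$. For $x\in G$, (\ref{R1}) and (\ref{micro}) give
\[
T\le2\rho_T(x)^rP(N(x))\le\frac{2t}{c_0}\Big(\frac{\rho_T(x)}{\delta(x)}\Big)^r .
\]
Thus $P(N(x))>0$ and $\rho_T(x)\ge5\delta(x)$.

Let $x,x'\in G$ and $m=\max(\delta(x),\delta(x'))$. Then $\|x-x'\|\le2m$, so by (\ref{R2}) both $\rho_T(x)$ and $\rho_T(x')$ are at least $3m$. It follows that $N(x')\subset B_T(x)$ and $N(x)\subset B_T(x')$. If $N(x)$ and $N(x')$ were disjoint, we would have $P(N(x'))\le c_1P(N(x))\le c_1^2P(N(x'))$, which is impossible. Therefore
\[
|\delta(x)-\delta(x')|\le\|x-x'\|\le\tfrac13(\delta(x)+\delta(x')),
\]
which implies $\delta(x')\le2\delta(x)$. Now fix $x\in G$ and set $h=\delta(x)$ and $M=P(N(x))$. We have shown that $G\subset B(a,2h)\subset B_T(x)$. Hence
\begin{equation}\label{bad}
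\int_G\delta^s\,dP\le2(2h)^sM .
\end{equation}

\noindent{\sc Step 4} ({\em The upper estimate}). Replace $a$ by $x$ in $\alpha$, and consider the change in the integrand of $D_r$. Set $W=V\setminus B(a,2h)$.
\begin{itemize}
\item On $N(x)$ the integrand decreases by at least $c_0h^r$.
\item On $(V\cap B(a,2h))\setminus N(x)$, a set of mass at most $c_1M$, it increases by at most $(3h)^r$.
\item On $W$ it increases by at most $(3\delta/2)^r$.
\end{itemize}
Elsewhere it does not increase. Since $\alpha$ is optimal and $3^rc_1=c_0/2$, we obtain
\[
\frac{c_0}2h^rM\le\Big(\frac32\Big)^r\int_W\delta^r\,dP\le\Big(\frac32\Big)^r(2h)^{r-s}\int_W\delta^s\,dP ,
\]
that is, $c_1(2h)^sM\le\int_W\delta^s\,dP$. As $W\subset V\setminus G$, (\ref{bad}) gives $I\le(1+2/c_1)\int_{V\setminus G}\delta^s\,dP$. We conclude by (\ref{good}).
\end{proof}

The next lemma gives the size of the prices. For absolutely continuous $P$ on $\R^d$, its last assertion is a counterpart of the estimate $e_{n,r}^r-e_{n+1,r}^r\asymp n^{-1-r/d}$ of \cite{GLP,GLP12}.

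\begin{Lem}\label{size}
If $t$ is a price of an $L^r$-optimal $n$-quantizer, then for every $k\ge1$,
\begin{equation}\label{lagr}
e_{n,r}^r+nt\le CR_r(t)\le2^rC\,(e_{k,r}^r+kt),
\end{equation}
where $C$ depends only on $r$. If $e_{n,r}\asymp n^{-1/\nu}$ for some $\nu>0$, then $t\asymp n^{-1-r/\nu}$ as $n\to\infty$.
\end{Lem}

\begin{proof}
We use the notation of Step 1, with $\tau=t/(2\cdot7^r)$. In both cases considered there,
\[
\tau\le\int_V(\rho_\tau+\delta)^r\,dP .
\]
In the first case this follows from (\ref{crowd}). In the second it follows from $B(a,\rho)\subset V$, $\tau\le\rho^rP(B(a,\rho))$ and $\rho\le\rho_\tau+\delta$ on $V$. Summing over the $n$ cells and using $\delta\le C_r\rho_t$ gives the first inequality in (\ref{lagr}).

The bounds (\ref{UV}) hold for any finite set and any value of $\tau$. Taking $\tau=t$ and summing over the cells of an arbitrary finite set $\beta$ gives $R_r(t)\le2^r(D_r(\beta)+t\card\beta)$. This is the second inequality.

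For the last assertion, the choice $k=[n/(2^{r+1}C)]$ gives $nt=O(n^{-r/\nu})$. Next choose an integer $L$ such that $2^rCe_{Ln,r}^r\le e_{n,r}^r/2$ for all $n$. The choice $k=Ln$ gives $e_{n,r}^r=O(nt)$.
\end{proof}

Clearly $S_s\le R_s$. The following partial converse allows us to work with the simpler quantity $R_s$.

\begin{Lem}\label{RS}
For all $s,t>0$ and $L\ge1$,
\[
R_s(t)\le2S_s(Lt)+(2/L)^{s/r}R_s(Lt).
\]
\end{Lem}

\begin{proof}
Let $u=\max\big((2\sigma_{Lt,s}(x))^{1/s},(2/L)^{1/r}\rho_{Lt}(x)\big)$. By Markov's inequality, $P(B(x,u))\ge P(B_{Lt}(x))/2$. Then (\ref{R1}) gives $u^rP(B(x,u))\ge t$, that is, $\rho_t(x)\le u$. It remains to integrate the $s$-th powers.
\end{proof}

\section{A necessary and sufficient condition}\label{three}

\begin{Thm}\label{order}
Let $(\alpha_n)$ be a sequence of $L^r$-optimal $n$-quantizers. Assume $e_{n,r}\asymp n^{-1/\nu}$ for some $\nu>0$ and set $t_n=n^{-1-r/\nu}$. Let $s\ge r$ and let $\varphi>0$ be regularly varying at $0$ with index $\gamma<s/r$. Then, as $n\to\infty$ and $t\to0$,
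\begin{align*}
D_s(\alpha_n)=O(\varphi(t_n))&\iff R_s(t)=O(\varphi(t)),\\
D_s(\alpha_n)\asymp\varphi(t_n)&\iff R_s(t)\asymp\varphi(t).
\end{align*}
\end{Thm}

\begin{Thm}\label{iff}
Let $E=\R^d$, $P^a\ne0$ and $s\geq r$. The following are equivalent.
\begin{itemize}
\item[$(i)$] Some sequence of $L^r$-optimal $n$-quantizers is $L^s$-rate optimal.
\item[$(ii)$] Every sequence of $L^r$-optimal $n$-quantizers is $L^s$-rate optimal.
\item[$(iii)$] $\displaystyle\sup_{0<t\le1}t^{-s/(d+r)}\int\rho_t^s\,dP<\infty$.
\end{itemize}
\end{Thm}

\noindent{\bf Remarks.} $\bullet$ By (\ref{R1}), $\kappa\rho_t(x)^{d+r}/t$ lies between the values of $\lambda_d(B)/P(B)$ for the closed and the open ball $B$ of center $x$ and radius $\rho_t(x)$. So $(iii)$ has the form of (\ref{old}), but the supremum is outside the integral and the radii depend on $P$ alone.

\noindent$\bullet$ If $\|\cdot\|'\le L\|\cdot\|$ with $L\ge1$, the corresponding radii satisfy $\rho_t'\le L\rho_t$. Hence on $\R^d$ neither the order of $R_s$ nor $L^s$-rate optimality depends on the norm.

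\begin{proof}[Proof of Theorem \ref{order}]
By Theorem \ref{main}, Lemma \ref{size} and (\ref{R2}), there is a constant $K$ such that for large $n$
\begin{equation}\label{both}
d(\cdot,\alpha_n)\le K\rho_{t_n},\qquad S_s(\tau)\le K^sD_s(\alpha_n)\quad\text{for all }\tau\le t_n/K .
\end{equation}
So $R_s=O(\varphi)$ implies $D_s(\alpha_n)=O(\varphi(t_n))$.

Conversely, assume $D_s(\alpha_n)=O(\varphi(t_n))$. Then $P$ has a finite moment of order $s$, so $R_s$ is finite by (\ref{R2}). Applying (\ref{both}) with the largest $n$ such that $t_n\ge K\tau$ gives $S_s=O(\varphi)$. Choose $L>1$ with $(2/L)^{s/r}L^\gamma<1/2$ and set $h=R_s/\varphi$. If $t_0$ is small enough, $h$ is bounded on $[t_0,Lt_0]$ and Lemma \ref{RS} gives
\[
h(t)\le C+\tfrac12h(Lt),\qquad0<t\le t_0 .
\]
By iteration, $h$ is bounded on $(0,t_0]$. This proves the first equivalence.

If $D_s(\alpha_n)\asymp\varphi(t_n)$, then $\varphi(t_n)=O(R_s(t_n))$ by (\ref{both}). As $R_s$ is monotone and $t_{n+1}\sim t_n$, we get $\varphi=O(R_s)$, hence $R_s\asymp\varphi$.

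Finally, assume $R_s\asymp\varphi$. Since $\gamma<s/r$, there is $L$ such that $(2/L)^{s/r}R_s(Lt)\le R_s(t)/2$ for small $t$. Lemma \ref{RS} gives $S_s(Lt)\ge R_s(t)/4$. Thus $\varphi=O(S_s)$, and (\ref{both}) with $\tau=t_n/K$ gives $\varphi(t_n)=O(D_s(\alpha_n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Applying (\ref{zador}) to $P$ conditioned on a large ball shows that $\liminf n^{1/d}e_{n,r}>0$. Each of the three conditions implies $e_{n,r}=O(n^{-1/d})$. For $(i)$ and $(ii)$ this is Jensen's inequality. Under $(iii)$, let $t$ be the smallest price of $\alpha_n$, which is at most $1$ for large $n$. By (\ref{lagr}),
\[
e_{n,r}^r+nt\le CR_s(t)^{r/s}\le Ct^{r/(d+r)} .
\]
This gives first $t=O(n^{-1-r/d})$ and then $e_{n,r}^r=O(n^{-r/d})$. So Theorem \ref{order} applies with $\nu=d$ and $\varphi(t)=t^{s/(d+r)}$.
\end{proof}

Until the end of Section \ref{five} we take $E=\R^d$ and write
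\[
t_n=n^{-1-r/d},\qquad\theta=\frac s{d+r},\qquad Y_n=n^{s/d}d(\cdot,\alpha_n)^s .
\]
To check condition $(iii)$ we average over the centers of the balls, a device taken from \cite{ELP}.

\begin{Lem}\label{vol}
For a Borel set $A$, let $A^t=\bigcup_{x\in A}B^\circ(x,\rho_t(x)/2)$. Then
\[
\int_A\rho_t^{d+r}\,dP\le2^{d+r}\kappa^{-1}\,t\,\lambda_d(A^t).
\]
\end{Lem}

\begin{proof}
If $\|x-y\|<\rho_t(x)/2$, then $\rho_t(x)<2\rho_t(y)$, and so $x\in B^\circ(y,\rho_t(y))$. By Fubini's theorem and (\ref{R1}),
\begin{align*}
\frac\kappa{2^d}\int_A\rho_t^{d+r}\,dP&=\int_A\int_{B^\circ(x,\rho_t(x)/2)}\rho_t(x)^r\,dy\,dP(x)\\
&\le\int_{A^t}(2\rho_t(y))^rP\big(B^\circ(y,\rho_t(y))\big)\,dy\le2^rt\,\lambda_d(A^t).\qedhere
\end{align*}
\end{proof}

Let $A_0=B(0,1)$ and $A_k=B(0,2^k)\setminus B(0,2^{k-1})$ for $k\ge1$.

\begin{Cor}[The optimal tail condition]\label{tail}
Let $P^a\ne0$ and $r<s<d+r$, and let $(\alpha_n)$ be $L^r$-optimal.

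\noindent$(a)$ If
\begin{equation}\label{T}
\sum_{k\ge0}2^{kd\theta}P(A_k)^{1-\theta}<\infty,
\end{equation}
then $(\alpha_n)$ is $L^s$-rate optimal and $(Y_n)$ is uniformly $P$-integrable.

\noindent$(b)$ If $P$ has a density which is constant on each $A_k$, then (\ref{T}) is also necessary. So no weaker condition on the masses $P(A_k)$ is sufficient.

\noindent$(c)$ Assume that, outside a bounded set, $P$ has a density $h(\|x\|_0)$, where $h$ is nonincreasing and $\|\cdot\|_0$ is a norm. Then $(\alpha_n)$ is $L^s$-rate optimal if and only if $\int f^{1-\theta}d\lambda_d<\infty$.
\end{Cor}

By H\"older's inequality, (\ref{T}) holds if $\int\|x\|^m(\log_+\|x\|)^q\,dP<\infty$ with $m=ds/(d+r-s)$ and some $q>m/d$. So $(a)$ contains the criterion of \cite{PS}. Claim $(c)$ removes the dilation factor $c>1$ from the condition $\int f(cx)^{-\theta}dP(x)<\infty$ of \cite[Corollary 3$(a)$]{GLP}.

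\begin{proof}
$(a)$ For $t\le1$ we have $\rho_t(x)\le\rho_1(0)+\|x\|$, so $A_k^t\subset B(0,C2^k)$. Lemma \ref{vol} gives $\int_{A_k}\rho_t^{d+r}dP\le Ct2^{kd}$. By H\"older's inequality, for every Borel set $F$,
\[
t^{-\theta}\int_F\rho_t^s\,dP\le C\sum_k2^{kd\theta}\min\big(P(A_k),P(F)\big)^{1-\theta}.
\]
The right-hand side is bounded, and it tends to $0$ with $P(F)$. We conclude by Theorem \ref{iff} and (\ref{both}).

$(b)$ Rate optimality implies that $P$ has a finite moment of order $s$, and then that $\int f^{1-\theta}d\lambda_d<\infty$ by (\ref{low}). Here this integral equals $\sum_k\lambda_d(A_k)^\theta P(A_k)^{1-\theta}$.

$(c)$ Necessity follows as in $(b)$. There is $c>0$ such that $P(A_k)\le C2^{kd}h(c2^k)$ for large $k$. The $k$-th term of (\ref{T}) is then at most a constant times the integral of $f^{1-\theta}$ over $\{c2^{k-1}<\|x\|_0\le c2^k\}$. So $(a)$ applies.
\end{proof}

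\begin{Cor}[Compact supports]\label{compact}
Assume that $\supp(P)$ is compact and $P^a\ne0$. Then $L^r$-optimal quantizers are $L^s$-rate optimal for $s=d+r$. If moreover $f>0$ $\lambda_d$-a.e.\ on $\supp(P)$, then $(Y_n)$ is uniformly $P$-integrable for this value of $s$.
\end{Cor}

\begin{proof}
The first claim follows from Theorem \ref{iff} and Lemma \ref{vol} with $A=\supp(P)$. (It can also be deduced from the integrated micro-macro inequality of \cite{ELP,EN}.)

For the second, fix $M>0$ and let $F_t=\{x\in\supp(P):\rho_t(x)^{d+r}>Mt\}$. Every $y\in(F_t)^t$ satisfies $\rho_t(y)^{d+r}>2^{-d-r}Mt$ and lies within distance $\max_{\supp(P)}\rho_t$ of $\supp(P)$. This maximum tends to $0$ with $t$, by Dini's theorem. By (\ref{R1}) and differentiation of measures, $t/\rho_t(y)^{d+r}\to\kappa f(y)$ for $\lambda_d$-a.e.\ $y\in\supp(P)$. So Lemma \ref{vol} and the reverse Fatou lemma give
\[
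\limsup_{t\to0}\frac1t\int_{F_t}\rho_t^{d+r}\,dP\le C\,\lambda_d\big(\supp(P)\cap\{\kappa f\le2^{d+r}/M\}\big).
\]
The right-hand side tends to $0$ as $M\to\infty$, and we conclude by (\ref{both}).
\end{proof}

\noindent{\bf Counter-example.} Let $\|e\|=1$ and $B_k=B(2^{-k}e,2^{-k^2-3})$ for $k\ge1$. Let $P$ be the uniform distribution on the compact set $\{0\}\cup\bigcup_kB_k$. Then $Q_{r,s}(P)<\infty$ for every $s$, and $p_k=P(B_k)\asymp2^{-dk^2}$. For $x\in B_k$, the ball $B(x,2^{-k-2})$ contains $B_k$ and meets no other $B_j$. So for $t=2^{-(k+2)r}p_k$ we have $\rho_t=2^{-k-2}$ on $B_k$, and
\[
t^{-\theta}R_s(t)\ge p_k^{1-\theta}\,2^{-(k+2)(s-r\theta)} .
\]
If $s>d+r$, this tends to infinity with $k$. By Theorem \ref{iff}, $\limsup n^{s/d}D_s(\alpha_n)=\infty$ for all $s>d+r$ and all sequences of $L^r$-optimal quantizers. Thus the exponent in Corollary \ref{compact} is optimal, and the sharp rate conjecture of \cite{GLP} cannot hold without an integrability assumption.

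\section{The critical and super-critical cases}\label{four}

Theorem \ref{order} also gives the exact rate when rate optimality fails.

\begin{Pro}\label{rates}
Let $P=f.\lambda_d$ and let $(\alpha_n)$ be $L^r$-optimal.

\noindent$(a)$ {\sc Hyper-exponential tails.} If $f(x)$ is proportional to $\exp(-\|x\|_0^b)$, where $b>0$ and $\|\cdot\|_0$ is any norm, then
\[
D_s(\alpha_n)\asymp\begin{cases}
n^{-s/d}&\text{if }r<s<d+r,\\
n^{-1-r/d}(\log n)^{d/b}&\text{if }s=d+r,\\
n^{-1-r/d}(\log n)^{d-1+(s-r)(1/b-1)}&\text{if }s>d+r.
\end{cases}
\]
$(b)$ {\sc Polynomial tails.} If $f(x)\asymp(1+\|x\|)^{-d-m}$ on $\R^d$ with $m>r$, and $s^*=m(d+r)/(d+m)$, then
\[
D_s(\alpha_n)\asymp\begin{cases}
n^{-s/d}&\text{if }r<s<s^*,\\
n^{-s/d}\log n&\text{if }s=s^*,\\
n^{-(1+r/d)(m-s)/(m-r)}&\text{if }s^*<s<m.
\end{cases}
\]
\end{Pro}

\begin{proof}
Each rate is of the order of $\varphi(t_n)$, where $\varphi$ is regularly varying with index at most $1<s/r$. By (\ref{zador}) and Theorem \ref{order}, it suffices to find the order of $R_s(t)$.

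$(a)$ The first case follows from Corollary \ref{tail} and (\ref{low}), so let $s\ge d+r$. We may compute $R_s$ with $\|\cdot\|=\|\cdot\|_0$. For small $t$, define a large number $L$ and a length $\ell$ by
\[
t=\ell^{d+r}e^{-L^b},\qquad\ell=L^{1-b}.
\]
Then $L/\ell=L^b\sim\log(1/t)$. For $\|x\|\le L$, set
\[
u(x)=\big(te^{\|x\|^b}\big)^{1/(d+r)}=\ell\exp\Big(-\frac{L^b-\|x\|^b}{d+r}\Big)\le\ell .
\]
The oscillation of $\|\cdot\|^b$ on $B(x,u(x))$ is bounded uniformly in $x$ and $t$. For $\|x\|\ge L/2$ this holds because the derivative of $z^b$ is $O(1/\ell)$ on $[L/4,2L]$. For $\|x\|<L/2$ it holds because $u(x)$ decays faster than any power of $1/L$. Hence $u(x)^rP(B(x,u(x)))\asymp t$, and by (\ref{R2}) we get $\rho_t\asymp u$ uniformly on $B(0,L)$. Therefore
\[
\int_{B(0,L)}\rho_t^s\,dP\asymp t\,\ell^{s-d-r}\int_0^Le^{-(\theta-1)(L^b-z^b)}z^{d-1}dz\asymp
\begin{cases}tL^d&\text{if }\theta=1,\\ t\,\ell^{s-r}(L/\ell)^{d-1}&\text{if }\theta>1,\end{cases}
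\]
where we used that $L^b-z^b\asymp(L-z)/\ell$ on $[0,L]$.

For $z=\|x\|>L$, (\ref{R2}) gives $\rho_t(x)\le C\ell+z-L$. Put $w=z^b-L^b$, so that $z=L(1+wL^{-b})^{1/b}$. Each of $z/L$, $(z-L)/\ell$ and $\ell^{-1}dz/dw$ is at most $C(1+w)^{1+1/b}$. Integrating against $e^{-w}dw$ gives
\[
\int_{B(0,L)^c}\rho_t^s\,dP\le C\ell^{s+1}L^{d-1}e^{-L^b}=Ct\,\ell^{s-r}(L/\ell)^{d-1}.
\]
In both cases this is at most of the order of the integral over $B(0,L)$, and the claim follows.

$(b)$ Let $L=t^{-1/(m-r)}$. For $1+\|x\|\le L$, set $u(x)=(t(1+\|x\|)^{d+m})^{1/(d+r)}$, which is at most $1+\|x\|$. Then $f\asymp f(x)$ on $B(x,u(x)/2)$, so $\rho_t\asymp u$ as above. The contribution of this region to $R_s(t)$ is of order
\[
t^\theta\int_1^Lz^{(d+m)\theta-m-1}dz ,
\]
that is, of order $t^\theta$, $t^\theta\log(1/t)$ and $L^{s-m}$ in the three cases. Outside this region, the bound $\rho_t(x)\le C(1+\|x\|)$ gives a contribution $O(L^{s-m})$. Since $L^{s-m}=t^\theta L^{(d+m)\theta-m}$, this does not change the order.
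\end{proof}

\noindent{\bf Example.} For a nondegenerate normal distribution on $\R^d$,
\[
n^{1+r/d}D_{d+r}(\alpha_n)\asymp(\log n)^{d/2},\qquad n^{1+r/d}D_s(\alpha_n)\asymp(\log n)^{d-1-(s-r)/2}\quad\text{for }s>d+r .
\]
It is suggested at the end of \cite[Section 4]{GLP}, on numerical grounds, that $n^{1+r/d}D_s(\alpha_n)\to\infty$ for every $s$ when the support is unbounded. This is false: for normal distributions the limit is $0$ as soon as $s>r+\max(d,2d-2)$.

\section{An almost sharp rate}\label{five}

Define
\[
K_{r,s}=J_{r,d}\,\kappa^{-(s-r)/d}\,\frac{\Gamma(1+s/d)}{\Gamma(1+r/d)}\quad\text{if }r<s\le d+r,\qquad
K_{r,s}=2^{s-d-r}K_{r,d+r}^{s/(d+r)}\quad\text{if }s>d+r .
\]

\begin{Thm}\label{const}
Assume that $P^a\ne0$ and that $P$ has a finite moment of some order larger than $r$. Let $s>r$ and let $(\alpha_n)$ be asymptotically $L^r$-optimal. If $(Y_n)$ is uniformly $P$-integrable, then
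\[
\limsup_n n^{s/d}D_s(\alpha_n)\le K_{r,s}\int f_r^{-s/d}\,dP^a\le2^{(s-d-r)_+}\,\Gamma(2+s/d)\,Q_{r,s}(P).
\]
\end{Thm}

\noindent{\sc Comments.} $\bullet$ For $L^r$-optimal quantizers, Corollaries \ref{tail} and \ref{compact} give conditions for uniform integrability. It also holds under (\ref{old}), because the proof of \cite[Theorem 2]{GLP} bounds $Y_n$ by a multiple of the integrand in (\ref{old}). So Theorem \ref{const} strengthens that theorem under its own assumptions.

\noindent$\bullet$ For fixed $r$ and $s$, the upper bound and the lower bound (\ref{low}) differ by a factor $1+O(1/d)$, uniformly in $P$ and in the norm. If $r\le d$ and $s\le d+r$, the resulting bounds on $D_s(\alpha_n)^{1/s}$ differ by a factor at most $6^{1/(2d)}$, since $\Gamma(2+x)^{1/x}$ is nondecreasing.

\noindent$\bullet$ The uniform distribution on a cube gives $J_{s,d}\le K_{r,s}$ for $r<s\le d+r$. Hence the ratio of $J_{s,d}$ to Zador's random quantization bound $\kappa^{-s/d}\Gamma(1+s/d)$ is nonincreasing in $s$.

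\medskip
The idea of the proof is to add random points to $\alpha_n$, with the computation used for random quantizers in \cite{Zador,GL}. The enlarged quantizer cannot beat (\ref{zador}). This yields an inequality between Laplace transforms, which controls the moments up to order $d+r$.

\begin{proof}
Write $p=r/d$, $g=f_r$, $j=\kappa^pJ_{r,d}$ and
\[
v_n(x)=\kappa\,n\,g(x)\,d(x,\alpha_n)^d,\qquad\phi_\mu(v)=\int_0^ve^{-\mu u}pu^{p-1}du\quad(\mu\ge0).
\]
Since $f=(Zg)^{1+p}$, for every Borel set $F$ we have
\begin{equation}\label{id}
n^p\int_Fd(x,\alpha_n)^r\,dP^a(x)=\kappa^{-p}Z^{1+p}\int_Fv_n^p\,dP_r .
\end{equation}

\noindent{\sc Step 1} ({\em Adding random points}). We claim that for every $\mu\ge0$ and every Borel set $F$,
\begin{equation}\label{lap}
\liminf_n\int_F\phi_\mu(v_n)\,dP_r\ge j(1+\mu)^{-p}P_r(F).
\end{equation}
By inner regularity we may assume that $F$ is compact and $P_r(F)>0$. Let $F_\varepsilon$ be its closed $\varepsilon$-neighbourhood. Let $\beta_n$ be the union of three sets:
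\begin{itemize}
\item the set $\alpha_n\cap F_\varepsilon$;
\item a grid of at most $\varepsilon n$ points which comes within $C_\varepsilon n^{-1/d}$ of every point of $F$;
\item $[\mu nP_r(F_\varepsilon)]$ independent random points with distribution $P_r(\,\cdot\,|F_\varepsilon)$.
\end{itemize}
By (\ref{emp}), $\card\beta_n\le n((1+\mu)P_r(F_\varepsilon)+2\varepsilon)$ for large $n$. Set $w_n=\kappa ng\,d(\cdot,\beta_n)^d$. Apply (\ref{zador}) to $P^a$ conditioned on $F$, and use the analogue of (\ref{id}) for $\beta_n$. This gives, uniformly over the realizations,
\begin{equation}\label{wn}
\int_Fw_n^p\,dP_r\ge\frac{jP_r(F)^{1+p}}{((1+\mu)P_r(F_\varepsilon)+2\varepsilon)^p}-o(1).
\end{equation}

Once $C_\varepsilon n^{-1/d}<\varepsilon$, the points of $\alpha_n\setminus F_\varepsilon$ are farther from any $x\in F$ than the grid is. So $w_n\le\min(v_n,Cg)$ on $F$, with $C=\kappa C_\varepsilon^d$. Let $\pi_n(x,u)$ be the probability that no random point falls in $B(x,(u/(\kappa ng(x)))^{1/d})$. If $x\in F$ is a Lebesgue point of $g$ with $g(x)>0$, the $P_r$-mass of this ball is equivalent to $u/n$, so $\pi_n(x,u)\to e^{-\mu u}$. The event $\{w_n(x)>u\}$ has probability at most $\pi_n(x,u)$, and it is empty for $u\ge\min(v_n(x),Cg(x))$. Hence
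\[
\mathbb E\int_Fw_n^p\,dP_r\le\int_F\phi_\mu(v_n)\,dP_r+\int_F\int_0^{Cg(x)}|\pi_n(x,u)-e^{-\mu u}|\,pu^{p-1}du\,dP_r(x).
\]
The last term tends to $0$ by dominated convergence, because $\int g^pdP_r\le Z^{-1-p}$. Comparing with (\ref{wn}) and letting $\varepsilon\to0$ proves (\ref{lap}).

Now apply (\ref{lap}) with $\mu=0$ to both $F$ and $F^c$. Asymptotic optimality and (\ref{id}) give $\limsup\int v_n^pdP_r\le j$. Therefore
\begin{equation}\label{eq}
\lim_n\int_Fv_n^p\,dP_r=jP_r(F),\qquad\lim_nn^p\int d(x,\alpha_n)^r\,d(P-P^a)(x)=0 .
\end{equation}

\noindent{\sc Step 2} ({\em Truncated moments for $s\le d+r$}). We show that for every $M>0$ and every Borel set $F$,
\begin{equation}\label{trunc}
\limsup_n\int_F(v_n\wedge M)^{s/d}\,dP_r\le\kappa^{s/d}K_{r,s}P_r(F).
\end{equation}
The function $\psi_\mu(v)=v^p-\phi_\mu(v)=\int_0^v(1-e^{-\mu u})pu^{p-1}du$ is nondecreasing in $v$. By (\ref{lap}) and (\ref{eq}),
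\begin{equation}\label{psi}
\limsup_n\int_F\psi_\mu(v_n\wedge M)\,dP_r\le j\big(1-(1+\mu)^{-p}\big)P_r(F).
\end{equation}
For $b\in(0,1)$, let $\Pi(d\mu)=\frac b{\Gamma(1-b)}\mu^{-1-b}d\mu$ on $(0,\infty)$, so that $\int(1-e^{-\mu u})\Pi(d\mu)=u^b$. Integrate this identity first against $pu^{p-1}du$ on $[0,v]$, and then against the Gamma distribution of parameter $p$. We get
\[
\int\psi_\mu(v)\,\Pi(d\mu)=\frac p{p+b}\,v^{p+b},\qquad\int\big(1-(1+\mu)^{-p}\big)\Pi(d\mu)=\frac{\Gamma(p+b)}{\Gamma(p)} .
\]
The bound $\psi_\mu(v\wedge M)\le M^p\min(1,\mu M)$ is $\Pi$-integrable. So the reverse Fatou lemma allows us to integrate (\ref{psi}):
\[
\limsup_n\int_F(v_n\wedge M)^{p+b}\,dP_r\le j\,\frac{\Gamma(1+p+b)}{\Gamma(1+p)}\,P_r(F).
\]
This extends to $b=1$, since $v^{p+b}\to v^{p+1}$ uniformly on $[0,M]$ as $b\to1$. Taking $b=(s-r)/d$ gives (\ref{trunc}).

\smallskip
\noindent{\sc Step 3} ({\em Truncated moments for $s>d+r$}). Let $v^*=2^d((1+p)j)^{1/(1+p)}$. We claim that $P_r(v_n>v)\to0$ for every $v>v^*$. Suppose instead that $P_r(v_n>v)\ge2\eta>0$ along a subsequence. For $g(y)>0$, set
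\[
h_n(y)=\frac12\Big(\frac v{\kappa ng(y)}\Big)^{1/d},\qquad G_n(y)=\int_{B(y,h_n(y))}\big(h_n(y)^r-\|x-y\|^r\big)f(x)\,dx .
\]
At Lebesgue points of $f$ we have $G_n(y)\sim\frac p{1+p}\kappa f(y)h_n(y)^{d+r}$, that is,
\[
n^{1+p}G_n(y)\longrightarrow(v/v^*)^{1+p}\,p\,Q_r(P).
\]
Fix $\Lambda\in(1,(v/v^*)^{1+p})$. For a large $L$ and all large $n$ in the subsequence, the set
\[
H_n=\{v_n>v,\ 1/L\le g\le L,\ n^{1+p}G_n\ge\Lambda pQ_r(P)\}
\]
has $P_r$-mass at least $\eta$, hence Lebesgue measure at least $\eta/L$. On $H_n$ we have $h_n\le Cn^{-1/d}$. Comparing volumes, $H_n$ contains $[\varepsilon n]$ points $y$ whose balls $B(y,h_n(y))$ are disjoint, where $\varepsilon>0$ does not depend on $n$.

For these points $d(y,\alpha_n)>2h_n(y)$, so $d(\cdot,\alpha_n)\ge h_n(y)$ on $B(y,h_n(y))$. Adding them to $\alpha_n$ therefore lowers $D_r$ by at least the sum of the $G_n(y)$:
\[
e^r_{n+[\varepsilon n],r}\le D_r(\alpha_n)-[\varepsilon n]\,\Lambda pQ_r(P)\,n^{-1-p}.
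\]
By (\ref{zador}), this implies $(1+\varepsilon)^{-p}\le1-\Lambda p\varepsilon$. But $(1+\varepsilon)^{-p}\ge1-p\varepsilon$, so the claim is proved.

The claim and the case $b=1$ of Step 2 show that the left-hand side of (\ref{trunc}) is at most
\[
(v^*)^{s/d-1-p}(1+p)j\,P_r(F)=2^{s-d-r}\big((1+p)j\big)^{s/(d+r)}P_r(F).
\]
So (\ref{trunc}) holds for $s>d+r$ as well.

\smallskip
\noindent{\sc Step 4} ({\em Removing the truncation}). By (\ref{eq}), $Y_n\to0$ in measure for $P-P^a$. Also by (\ref{eq}), $\sup_nP_r(v_n>M)\to0$ as $M\to\infty$, and the same is true for $P^a$ since $P^a\ll P_r$. Uniform integrability then gives
\[
\limsup_n\int Y_n\,dP\le\sup_{M>0}\,\limsup_n\,\kappa^{-s/d}\int(v_n\wedge M)^{s/d}\,\omega\,dP_r,\qquad\omega=g^{-s/d}\frac{dP^a}{dP_r}.
\]
By (\ref{low}), $\int\omega\,dP_r=\int g^{-s/d}dP^a$ is finite. Apply (\ref{trunc}) to $F=\{\omega>z\}$ and integrate over $z>0$, using the reverse Fatou lemma with the majorant $M^{s/d}P_r(\omega>z)$. This gives the first inequality of the theorem.

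\smallskip
\noindent{\sc Step 5} ({\em Comparison of the constants}). Since $\phi_\mu\le\Gamma(1+p)\mu^{-p}$, letting $\mu\to\infty$ in (\ref{lap}) recovers Zador's bound $j\le\Gamma(1+p)$. As $\Gamma(1+x)^{1/x}$ is nondecreasing, it follows that
\[
\kappa^{s/d}K_{r,s}\le2^{(s-d-r)_+}\Gamma(1+s/d).
\]
On the other hand, $n$ balls of radius $u$ cover a volume at most $n\kappa u^d$. This gives the classical bound
\[
J_{s,d}\ge n^{s/d}\int_0^\infty(1-n\kappa u^d)_+\,su^{s-1}du=\frac{\kappa^{-s/d}}{1+s/d}.
\]
Hence $K_{r,s}\le2^{(s-d-r)_+}\Gamma(2+s/d)J_{s,d}$, which is the second inequality.
\end{proof}

\section{Application to Gaussian measures and the Wiener space}\label{six}

In \cite[Section 6]{GLP}, quadratic product quantizers of Brownian motion built from $d$-dimensional blocks are shown to keep their rate in $L^s$ for $s<d+2$. Since Theorem \ref{main} does not involve the dimension, we can treat the optimal quantizers themselves, for every $s$ and every Gaussian measure.

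\begin{Thm}\label{gauss}
Let $P$ be a centered Gaussian measure on $E$ whose Cameron--Martin space $H$ is infinite dimensional. Let $(\alpha_n)$ be a sequence of $L^r$-optimal $n$-quantizers. Then for every $s>r$,
\[
D_s(\alpha_n)^{1/s}\asymp e_{n,s}\asymp e_{n,r}.
\]
\end{Thm}

We use two results of Borell \cite{Borell}. First, $P$ is log-concave. Second, if $A$ is closed, convex and symmetric with $P(A)\ge3/4$, then $P(E\setminus MA)\le3^{-M/2}$ for all $M\ge1$. Masses of randomly centered balls were first related to Gaussian quantization by Dereich and Lifshits, see \cite{DL} and the references there.

\begin{Lem}\label{rev}
Let $P$ be as in Theorem \ref{gauss}, let $s\ge r$ and let $q>2s$ be an integer. There is a constant $C$ such that
\[
R_s(T)^{1/s}\le C\,(T/t)^{2/q}R_r(t)^{1/r},\qquad0<t\le T\le1 .
\]
\end{Lem}

\begin{proof}
Set $u=(4R_r(t))^{1/r}$ and $\pi=t/u^r$. It suffices to prove that
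\begin{equation}\label{weak}
P(\rho_T>2M^2u)\le C\,(T/t)M^{-q}\qquad\text{for all }M>0,
\end{equation}
since the lemma then follows by integrating the tail. Let
\[
A=\{\rho_t\le u\}=\{x:P(B(x,u))\ge\pi\}.
\]
This set is closed and symmetric, it is convex by log-concavity, and $P(A)\ge3/4$ by Markov's inequality. A subset of $A$ whose mutual distances exceed $2u$ has at most $1/\pi$ points.

The set $A$ contains the unit ball of $H$. Indeed, if $h\in H\setminus A$, the Hahn--Banach theorem gives $\xi\in E^*$ with $\sup_A|\xi|<\xi(h)\le|h|_H\|\xi\|_{L^2(P)}$. The standard normal distribution then gives mass at least $3/4$ to $[-|h|_H,|h|_H]$, so $|h|_H>1$. Fix a $q$-dimensional subspace $F\subset H$. There is thus $c>0$, independent of $t$, such that $F\cap B(0,c)\subset A$.

Let $8\le M\le c/u$. Comparing volumes, $F\cap B(0,Mu/4)$ contains at least $(M/16)^q$ points $h_l$ at mutual distances larger than $4u$. Let $x_1,\dots,x_N\in A$ be at mutual distances larger than $Mu$. The points $(x_i+h_l)/2$ lie in $A$, and their mutual distances exceed $2u$. Hence $N\le(16/M)^q/\pi$. If the family $(x_i)$ is maximal, the $N$ balls $B(Mx_i,M^2u)$ cover $MA$.

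If one of these balls contains a point $x$ with $\rho_T(x)>2M^2u$, its mass is at most $P(B(x,2M^2u))\le T/u^r=(T/t)\pi$. Therefore
\[
P(\rho_T>2M^2u)\le3^{-M/2}+(T/t)(16/M)^q,
\]
which gives (\ref{weak}) in this range. For $M<8$, (\ref{weak}) is trivial. For $M>c/u$, its left-hand side is at most $P(\rho_1>2cM)\le R_q(1)(2cM)^{-q}$, and $R_q(1)$ is finite by (\ref{R2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Apply Lemmas \ref{RS} and \ref{rev} with $s=r$ and $q>2r$. For $Lt\le1$ we get
\[
R_r(t)\le2S_r(Lt)+CL^{2r/q-1}R_r(t).
\]
So for a large fixed $L$ we have $R_r(t)\le4S_r(Lt)$ whenever $Lt\le1$. Let $T_n$ be the smallest price of $\alpha_n$, which is at most $1$ for large $n$, and let $\tau_n=T_n/C_r$. By Theorem \ref{main} and Lemma \ref{rev},
\[
D_s(\alpha_n)^{1/s}\le CR_s(T_n)^{1/s}\le CR_r(\tau_n/L)^{1/r}\le CS_r(\tau_n)^{1/r}\le Ce_{n,r}.
\]
The inequalities $e_{n,r}\le e_{n,s}\le D_s(\alpha_n)^{1/s}$ complete the proof.
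\end{proof}

\begin{Cor}[Brownian motion]
Let $P$ be the Wiener measure on $L^2([0,1])$ and let $(\alpha_n)$ be $L^r$-optimal. Then $(\alpha_n)$ is asymptotically $L^s$-optimal for every $s>0$:
\[
D_s(\alpha_n)^{1/s}\sim e_{n,s}\sim\frac{\sqrt2}\pi(\log n)^{-1/2}.
\]
\end{Cor}

\begin{proof}
The second equivalence holds for every $s>0$ by Dereich and Scheutzow \cite{DS}, with the constant computed in \cite{LP}. Set $\zeta_n=d(\cdot,\alpha_n)/e_{n,r}$. Then $\int\zeta_n^r\,dP=1$ and $\int\zeta_n^{r/2}dP\ge(e_{n,r/2}/e_{n,r})^{r/2}\to1$. Thus $\int(\zeta_n^{r/2}-1)^2dP\to0$, and $\zeta_n\to1$ in probability, as in \cite{DS}. By Theorem \ref{gauss}, $(\zeta_n)$ is bounded in $L^q(P)$ for every finite $q$. Hence $\int\zeta_n^s\,dP\to1$.
\end{proof}

\end{document}
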